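\documentclass[leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\db}{\bar\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf (Step #1)}\ }

\begin{document}
\title{Quillen metrics for arbitrary K\"ahler degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
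Let $\pi\colon X\to S$ be a proper, generically smooth holomorphic map
from a reduced K\"ahler space to a complex manifold, and let $\xi$ be a
holomorphic Hermitian vector bundle on $X$. We compute the singularity of
the Quillen metric on $\det R\pi_*\xi$ along the discriminant. The family
need not be projective or extend to a compact one, $X$ may be singular,
and $S$ may have any dimension.
\end{abstract}

\maketitle

\section{\bf Introduction}

Let $X$ be a reduced complex space with a K\"ahler metric $g_X$, let $S$
be a connected complex manifold, and let $\pi\colon X\to S$ be a proper
holomorphic map. Let $\Delta\subset S$ be a nowhere dense analytic subset,
and set
$$
S^o:=S\setminus\Delta,\qquad X^o:=\pi^{-1}(S^o),\qquad X_s:=\pi^{-1}(s).
$$
We assume that $X^o$ is dense in $X$ and that $X^o\to S^o$ is a submersion
of complex manifolds with fibers of dimension $n$.

Let $(\xi,h_\xi)$ be a holomorphic Hermitian vector bundle on $X$. Over
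$S^o$, the line bundle
$\lambda(\xi)=\bigotimes_i(\det R^i\pi_*\xi)^{(-1)^i}$ carries the Quillen
metric $\|\cdot\|_Q$ attached to $g_X|_{TX/S}$ and $h_\xi$ \cite{BGS}. For
a local generator $\sigma$ of $\lambda(\xi)$, we shall describe
$\log\|\sigma\|_Q^2$ near $\Delta$.

Let $N\to X$ be the closure of the graph of the Gauss map
$x\mapsto T_xX_{\pi(x)}$, $x\in X^o$. The Hermitian bundle $TX/S$ extends
to a holomorphic Hermitian bundle $(U,g_U)$ on $N$ (see Sect.\,2). Set
$$
\Omega:=[\Td(U,g_U)\ch(\xi,h_\xi)]^{(n+1,n+1)}.
$$

Suppose first that $S$ is a small disc with coordinate $t$ and that
$\Delta=\{0\}$. Let $q\colon Y\to X$ be a resolution of singularities
which factors through $N$ and is an isomorphism over $X^o$. Set
$f:=\pi\circ q$ and $Y_t:=f^{-1}(t)$. A lift of $\partial/\partial t$
gives a $C^\infty$ splitting $TY\cong U\oplus\C$ on $Y\setminus Y_0$.
Choose a connection $\nabla$ on $TY$ which, outside a compact neighborhood
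of $Y_0$, is the sum of the Chern connection of $U$ and the trivial
connection. The form $\Td(U,g_U)-\Td(TY,\nabla)$ has compact support, and
its class
$$
\{\Td(U)-\Td(TY)\}_{Y_0}\in H^*_c(Y,\Q)
$$
does not depend on the choices. The cone of $R\pi_*\xi\to Rf_*q^*\xi$ has
cohomology sheaves of finite length. Let $\ell(q)$ be the alternating sum
of these lengths. It vanishes when $X$ has rational singularities.

As in \cite{Ba}, \cite{Y2}, let $\cB$ be the space of germs at $0$ of
finite sums
$$
\varphi_0(t)+\sum_{r\in\Q\cap(0,1]}\ \sum_{k=0}^{n}
|t|^{2r}(\log|t|)^k\varphi_{r,k}(t),\qquad
\varphi_0,\ \varphi_{r,k}\in C^\infty,
$$
and write $\equiv_{\cB}$ for equality modulo $\cB$.

\begin{theorem}\label{main1}
If $S$ is a disc and $\Delta=\{0\}$, then
$$
\log\|\sigma\|_Q^2\equiv_{\cB}\kappa\,\log|t|^2,\qquad
\kappa:=\ell(q)+\int_Y\{\Td(U)-\Td(TY)\}_{Y_0}\,q^*\ch(\xi)\in\Q .
$$
\end{theorem}

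Now let $S$ be arbitrary. Let $p\colon S'\to S$ be a holomorphic map from
a connected complex manifold with $p(S')\not\subset\Delta$, and let $N'$
be the closure of $X^o\times_SS'$ in $N\times_SS'$. We call $p$
{\em admissible} if all the fibers of $\varpi\colon N'\to S'$ have
dimension at most $n$. By Hironaka's flattening theorem \cite{Hi} and
resolution of singularities, every relatively compact domain of $S$ has an
admissible proper modification.

\begin{theorem}\label{main2}
Let $p$ be admissible. Let $E$ run over the irreducible components of
$p^{-1}(\Delta)$ of codimension one, with local equations $s_E$. There are
rational numbers $\kappa_E$ such that, near every point of $S'$,
$$
p^*\log\|\sigma\|_Q^2-\sum_E\kappa_E\log|s_E|^2
$$
extends to a H\"older continuous function. The number $\kappa_E$ is
obtained by applying Theorem \ref{main1} on a disc transversal to $E$;
see \eqref{kE}.
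\end{theorem}

\begin{corollary}\label{curv}
If $p$ is admissible, the current $\varpi_*\Omega$ has H\"older continuous
local potentials, and
$$
c_1(p^*\lambda(\xi),\|\cdot\|_Q)=\varpi_*\Omega-\sum_E\kappa_E\,\delta_E
\qquad\text{on }S'.
$$
\end{corollary}

The modification of the base cannot be omitted. For the family of plane
conics, the conclusion of Theorem \ref{main2} is false for the identity
map of $S$ (Sect.\,8).

The singularity of the Quillen metric was found by Bismut--Bost \cite{BB}
for nodal curves, by Bismut \cite{Bi} for critical points of type
$z_0z_1$, and by Yoshikawa \cite{Y1} for isolated critical points; see
also Eriksson \cite{Er}. Yoshikawa \cite[Th.\,1.1]{Y2} allowed arbitrary
critical loci, assuming that $X$ is a compact K\"ahler manifold and $S$ a
compact Riemann surface. Theorem \ref{main1} contains that result
(Sect.\,7). The Gauss map was introduced into this problem in \cite{Bi},
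\cite{Y2}; see also \cite{EFM1}. For projective manifolds fibered over a
compact curve, Yoshikawa \cite{Y3} has recently treated equivariant
Quillen metrics and the degenerate metrics produced by semistable
reduction, and a localized Todd class appears there as well. The global
hypothesis has persisted in the applications: for non-isolated
singularities, the asymptotics of the BCOV invariant in \cite{EFM2},
\cite{EF} assume that the family extends to a compact or algebraic one.

The proofs in \cite{Bi}, \cite{Y2}, \cite{Y3} apply the embedding formula
of Bismut--Lebeau \cite{BL}, or its equivariant version, to $X_t\subset X$.
This requires a compact ambient manifold, which a K\"ahler family over a
disc does not provide, so we argue differently. By the curvature formula,
$\log\|\sigma\|_Q^2$ is harmonic on the punctured disc up to an element of
$\cB$. We prove that it is square integrable, which excludes poles. We
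then compute its flux through a circle by the index theorem for manifolds
with boundary. The relation between determinant lines and eta invariants
behind this step goes back to Witten, Bismut--Freed \cite{BF} and Atiyah
\cite{At}. By itself it gives the flux only modulo integers, and most of
Sect.\,5 is devoted to identifying the integer. We do not compute the
constant term of the expansion, and we do not consider group actions.

Section 2 contains preliminaries on the Gauss map, and Section 3 treats
the potentials of $\varpi_*\Omega$. Square integrability is proved in
Section 4, and the flux is computed in Section 5. The main theorems are
deduced in Section 6. Sections 7 and 8 deal with smooth total spaces and
with conics.

We use $d^c=\frac1{4\pi i}(\partial-\db)$, so that
$dd^c\log|t|^2=\delta_0$. Pull-backs of $\xi$ are often written $\xi$. The
letters $c$, $C$ stand for positive constants that may change from line to
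line.

\section{\bf The Gauss map and the direct image sheaves}

The Grassmannian of locally free quotients of rank $n$ of
$\Omega^1_{X/S}$ maps isomorphically to $X$ over $X^o$. The space $N$ is
the closure of $X^o$ in it, and $U$ is the dual of the universal quotient.
If an open subset of $X$ is embedded in $\C^k$, then $N$ lies in
$X\times{\rm Gr}(n,k)$ and $U$ is the tautological subbundle. Since $g_X$
is locally the restriction of a K\"ahler metric of the ambient space, it
induces a $C^\infty$ metric $g_U$ on $U$. Thus $\Omega$ is a closed real
$C^\infty$ form on $N$. The curvature formula \cite[Th.\,0.1]{BGS} reads
\begin{equation}\label{BGS}
-dd^c\log\|\sigma\|_Q^2=\pi_*\Omega\qquad\text{on }S^o.
\end{equation}

Let $S$ be a disc and $\Delta=\{0\}$. We shrink $S$ whenever necessary. By
Hironaka, the resolution $Y$ of Sect.\,1 can be chosen projective over
$X$, hence K\"ahler, and such that the support of $Y_0$ is a simple normal
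crossing divisor. We then call $Y$ {\em good}.

For any $Y$, we may assume that each $R^if_*\xi$ is the direct sum of a
free sheaf and a torsion sheaf $T^i$ supported at $0$. Set
$$
\ell_0:=\sum_i(-1)^i\,{\rm length}\,T^i .
$$
Since $H^i(Y,\xi)=H^0(S,R^if_*\xi)$, we can fix $\db$-closed $C^\infty$
forms $e_j$ on $Y$ which represent bases of the free parts. By base
change, their restrictions give a basis of $H^\bullet(Y_t,\xi)$ for every
$t\ne0$. Let $\sigma_e$ be the corresponding generator of $\lambda(\xi)$
on $S^o$, and let $\sigma_Y$ be a generator of $\det Rf_*\xi$ on $S$. Up
to units of $\cO(S)$,
\begin{equation}\label{sections}
\sigma_e=t^{\ell_0}\sigma_Y,\qquad \sigma=t^{\ell(q)}\sigma_Y .
\end{equation}
We write $\tau(t)$ for the analytic torsion of $(Y_t,\xi)$, normalized by
$\|\cdot\|_Q^2=\tau\,\|\cdot\|_{L^2}^2$.

\section{\bf Regularity of the potentials of direct images}

The continuity of potentials in the following situation is known for
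powers of a K\"ahler form; see Varouchas \cite{Va} and the appendix of
\cite{DHP}, where generic projections are also used.

\begin{lemma}\label{holder}
Let $\varpi\colon N'\to S'$ be a proper holomorphic map from a reduced
space of pure dimension $n+m$ to a manifold of dimension $m$, with fibers
of dimension at most $n$. Let $\Omega$ be a closed real $C^\infty$
$(n+1,n+1)$-form on $N'$. Then every local solution of
$dd^c\psi=\varpi_*\Omega$ is locally H\"older continuous.
\end{lemma}

\begin{proof}
Let $s$ be local coordinates on $S'$, and set $\beta=dd^c|s|^2$. The
Laplacian of $\psi$ is a constant multiple of the signed measure
$\varpi_*(\Omega\wedge\beta^{m-1})$. By the usual estimate for Newtonian
potentials, it suffices to find $\alpha>0$ such that the total variation
of this measure on balls $B(s_0,r)$ is $O(r^{2m-2+\alpha})$, locally
uniformly in $s_0$. Since $\varpi$ is proper, we may work near a point
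$y\in N'$, and embed a neighborhood of $y$ in $\C^k$.

For linear maps $z\colon\C^k\to\C^n$ in a non-empty open set, $y$ is
isolated in its fiber under $(\varpi,z)$. The forms
$dw\wedge dz_1\wedge\cdots\wedge dz_n$, with $z$ in this open set and $w$
linear, span $\bigwedge^{n+1}(\C^k)^\vee$. Choose a basis among them and
expand $\Omega$. By the Cauchy--Schwarz inequality,
$|\Omega\wedge\beta^{m-1}|$ is bounded by a finite linear combination of
measures
$$
dd^c|w|^2\wedge(dd^c|z|^2)^n\wedge\beta^{m-1}.
$$
Consider one of them. On a neighborhood of $y$, the map $(\varpi,z)$ is a
branched covering of some degree $\nu$ onto a product of balls. Let
$G(s,z)$ be the sum of the values of $|w|^2$ on the fiber over $(s,z)$,
counted with multiplicity. The values of $w$ are the roots of a monic
polynomial of degree $\nu$ with holomorphic coefficients. Hence $G$ is
locally H\"older continuous of exponent $1/\nu$.

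Let $\vartheta(z)$ be a fixed cut-off function equal to $1$ near $z(y)$.
Let $\vartheta_r(s)$ be a cut-off function equal to $1$ on $B(s_0,r)$,
supported in $B(s_0,2r)$, with second derivatives $O(r^{-2})$. The
integral of $\vartheta\,\vartheta_r$ against our measure equals
$$
\int\{G(s,z)-G(s_0,z)\}\,\vartheta(z)\,
dd^c\vartheta_r\wedge\beta^{m-1}\wedge(dd^c|z|^2)^n
=O(r^{2m-2+1/\nu}).\qedhere
$$
\end{proof}

\begin{lemma}\label{barlet}
In the situation of Theorem \ref{main1}, every solution of
$dd^c\psi=f_*\Omega$ belongs to $\cB$.
\end{lemma}

\begin{proof}
Let $\vartheta$ be a cut-off function on $S$ equal to $1$ near $0$. Up to
a harmonic germ, $\psi(t)=\int_Y\vartheta(f)\log|f-t|^2\,\Omega$. By
\cite[Th.\,9.1]{Y2}, if a holomorphic function $F$ of $n+1$ variables has
no critical value other than $0$, the integral of $\log|F-t|^2$ against a
compactly supported $C^\infty$ form is a finite sum as in the definition
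of $\cB$, with $k\le n+1$. By a partition of unity, so is $\psi$.

On the other hand, $|t|^2\partial_t\partial_{\bar t}\psi$ is a fiber
integral of a $C^\infty$ $(n,n)$-form on a good resolution
\cite[proof of Lemma 9.2]{Y2}, so it lies in $\cB$ by
\cite[Th.\,4bis]{Ba}. Modulo lower powers of the logarithm,
$|t|^2\partial_t\partial_{\bar t}$ multiplies
$t^a\bar t^{\,b}(\log|t|)^{n+1}$ by $ab$, and here $a,b>0$. The
coefficients $\varphi_{r,n+1}$ therefore vanish to infinite order at $0$,
and the corresponding terms are $C^\infty$.
\end{proof}

\section{\bf Square integrability of the logarithm of the Quillen norm}

In this section $S$ is a disc, and $Y$ is a good resolution with K\"ahler
form $\omega_Y$.

\begin{theorem}\label{L2}
The function $\log\|\sigma\|_Q^2$ is square integrable near $0$.
\end{theorem}

Let $t\ne0$ be small, and set $\Lambda:=-\log|t|$. We call a quantity
{\em moderate} if it is bounded by a fixed power of $1/|t|$.

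Cover $Y_0$ by relatively compact parts of finitely many charts in which
$\xi$ is trivial and $f=z_0^{m_0}\cdots z_k^{m_k}$, with $m_i\ge1$. For
$y\in Y_t$ in such a part, set
$$
w_0=\frac ft-1,\qquad
w_i=\log\frac{z_i}{z_i(y)}\quad(1\le i\le k),\qquad
w_i=z_i-z_i(y)\quad(i>k).
$$
These functions identify a neighborhood of $y$ in $Y$ with a polydisc
whose radius is independent of $y$ and $t$, and $Y_t$ becomes
$\{w_0=0\}$. Each derivative of $z$ with respect to $w$ is uniformly
bounded. Each derivative of $w$ with respect to $z$ is moderate, because
$|z_i(y)|\ge c|t|$ for $i\le k$.

Let $T^{\log}$ be the kernel of $df/f$ on $TY(-\log Y_0)$. It is a vector
bundle on $Y$ extending $TX/S$, with local frame
$\partial/\partial w_1,\dots,\partial/\partial w_n$. Fix a Hermitian
metric $g^{\log}$ on it. In the coordinates $w$, the metrics $g^{\log}$
and $h_\xi$ are uniformly positive and have uniformly bounded derivatives.
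The volume of $(Y_t,g^{\log})$ is $O(\Lambda^n)$.

\begin{lemma}\label{bg}
There are K\"ahler metrics $g_t$ on $Y_t$ with $g_t\ge c\Lambda^2g^{\log}$,
whose coefficients in the coordinates $w$ are $O(\Lambda^3)$, as is each
of their derivatives. The family $(Y_t,g_t,\xi,h_\xi)$ has uniformly
bounded geometry, and $\vol(Y_t,g_t)=O(\Lambda^{4n})$.
\end{lemma}

\begin{proof}
Let $l_i=\log\|s_i\|^2$, where the $s_i$ are the canonical sections of the
components of $Y_0$ and the norms come from $C^\infty$ metrics. We have
$$
dd^c(l_i^2)=2\,dl_i\wedge d^cl_i+2\,l_i\,dd^cl_i .
$$
Here $dd^cl_i$ extends smoothly from $Y\setminus Y_0$ to $Y$, and
$l_i=O(\Lambda)$ on $Y_t$. Moreover, $\omega_Y+\sum dl_i\wedge d^cl_i$
defines a $C^\infty$ Hermitian metric on $TY(-\log Y_0)$. Hence, for a
large constant $A$, the form
$$
\Lambda^2\Bigl(A\Lambda\,\omega_Y+\sum_idd^c(l_i^2)\Bigr)\Big|_{Y_t}
$$
defines a K\"ahler metric $g_t$ with the stated bounds. Make a linear
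substitution $w=Mw'$ on $Y_t$ which turns $g_t(y)$ into the identity
matrix. Then $\|M\|=O(\Lambda^{-1})$, so the derivatives of order $j\ge1$
of the new coefficients are $O(\Lambda^{1-j})$. This gives bounded
geometry.
\end{proof}

The $C^k$ and Sobolev norms on $Y_t$ defined by $g_t$, by the coordinates
$w$, or by $\omega_Y$ differ by moderate factors. We need not distinguish
them in the next lemma.

\begin{lemma}\label{solve}
Every $\db$-closed form $\beta\in A^{0,\bullet}(Y_t,\xi)$ with
$\|\beta\|_{C^5}\le1$ can be written as
$\beta=\db\gamma+\sum c_je_j|_{Y_t}$, where $\|\gamma\|_{L^2}$ and the
$|c_j|$ are moderate, uniformly in $\beta$.
\end{lemma}

\begin{proof}
\step1 We extend $\beta$ to $Y$. Set $s=f-t$. Let $v$ be the vector field
of type $(0,1)$ on $Y\setminus Y_0$ which is $\omega_Y$-orthogonal to the
fibers and satisfies $v\bar s=1$. Since $|df|\ge c|f|$, its derivatives
are moderate on $\{|s|\le|t|/2\}$. Using the coordinates $w$ and a
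partition of unity, extend $\beta$ to a form $\beta_0$ supported in this
set, with $\iota_v\beta_0=0$ and with moderate $C^5$ norm.

The operator $L=\db\iota_v+\iota_v\db$ commutes with $\db$ and $\iota_v$,
and $[L,\bar s]=1$. Set
$$
\widetilde\beta=\beta_0-\bar sL\beta_0+\tfrac12\bar s^2L^2\beta_0 .
$$
Then $\iota_v\widetilde\beta=0$ and
$L\widetilde\beta=\frac12\bar s^2L^3\beta_0$. The form
$\db\widetilde\beta$ vanishes at the points of $Y_t$, because its
pull-back to $Y_t$ is $\db\beta=0$ and its contraction with $v$ is
$L\widetilde\beta$. The form $L\db\widetilde\beta=\db L\widetilde\beta$
also vanishes there. So the coefficients of $\db\widetilde\beta$ and their
$\bar s$-derivatives vanish on $Y_t$. By Taylor's formula,
$\beta':=s^{-1}\db\widetilde\beta$ is Lipschitz continuous, with moderate
Lipschitz norm. It is $\db$-closed.

\step2 Fix $b$ with $t^b\,T^i=0$ for all $i$, and let $k\ge1$. Dolbeault
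cohomology can be computed with local Sobolev coefficients. Hence, for
every $\db$-closed form $\alpha\in H^k_{\rm loc}$ on $Y$, we can solve
\begin{equation}\label{omt}
f^b\alpha=\db\gamma+\sum_j(a_j\circ f)\,e_j,\qquad
\gamma\in H^{k+1}_{\rm loc},\quad a_j\in\cO(S).
\end{equation}
The solutions $(\alpha,\gamma,a)$ of \eqref{omt} form a Fr\'echet space
which projects onto the Fr\'echet space of closed forms $\alpha$. By the
open mapping theorem, each compact set $K\subset Y$ determines a compact
set $K'$ and a constant $C$ with the following property. If
$\|\alpha\|_{H^k(K')}<M$, there is a solution with
$$
\|\gamma\|_{H^{k+1}(K)}+\sum_j\sup_{f(K)}|a_j|\le CM .
$$
These data do not depend on the fiber under consideration.

\step3 Solve \eqref{omt} for $\alpha=\beta'$ and $k=1$, and call the
resulting form $\gamma_1$. Since $sf^b\beta'$ is exact and the classes of
the $e_j$ are independent over $\cO(S)$, the $a_j$ vanish. Hence
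$f^b\widetilde\beta-s\gamma_1$ is a closed form in $H^2_{\rm loc}$.
Solving \eqref{omt} again, we get
$$
f^b(f^b\widetilde\beta-s\gamma_1)=\db\gamma_2+\sum_j(a_j\circ f)\,e_j .
$$
In the second application take for $K$ a fixed neighborhood of $Y_0$, and
in the first take for $K$ the set $K'$ of the second. Then
$\|\gamma_2\|_{H^3}$ near $Y_0$ and $\sup|a_j|$ near $0$ are moderate. In
the coordinates $w$, the trace theorem shows that restriction from $H^2$
to $L^2(Y_t)$ has moderate norm. Restricting the last equation gives
$t^{2b}\beta=\db(\gamma_2|_{Y_t})+\sum a_j(t)\,e_j|_{Y_t}$.
\end{proof}

\begin{lemma}\label{polylog}
With respect to $g_t$, one has $\log\|\sigma_e\|^2_{L^2}=O(\Lambda)$ and
$\log\|\sigma_e\|_Q^2=O(\Lambda^{4n+1})$.
\end{lemma}

\begin{proof}
By bounded geometry, an eigenform $\beta$ of the Dolbeault Laplacian
$\square$ with eigenvalue $\lambda\le1$ and $\|\beta\|_{L^2}=1$ has
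bounded $C^5$ norm. If $\beta$ is harmonic, Lemma \ref{solve} shows that
its coordinates in the basis $(e_j)$ are moderate. The norms of the
$e_j|_{Y_t}$ are moderate as well. Thus the Gram matrix of this basis and
its inverse are moderate, which is the first assertion.

If $\beta$ is exact, then $c_j=0$ in Lemma \ref{solve}, and
$1=(\gamma,\db^*\beta)\le\sqrt\lambda\,\|\gamma\|$. Every positive
eigenvalue occurs on exact forms. So $1/\lambda_1$ is moderate, where
$\lambda_1$ is the least positive eigenvalue.

Write $\vol=\vol(Y_t,g_t)$. By bounded geometry, the heat expansion is
uniform: in each degree and for $0<u\le1$,
$$
{\rm Tr}\,e^{-u\square}=\sum_{j=0}^na_ju^{j-n}+O(u\vol),\qquad
a_j=O(\vol).
$$
In particular $\dim\ker\square=O(\vol)$. Split the Mellin transform
defining the spectral zeta function at $u=1$. We get
$$
\zeta'(0)=O(\vol)+\sum_{\lambda>0}\int_1^\infty e^{-u\lambda}\frac{du}u .
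$$
The last sum lies between $0$ and
${\rm Tr}(e^{-\square})\log(1+1/\lambda_1)$. Hence
$\zeta'(0)=O(\Lambda^{4n+1})$, which gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L2}]
By the anomaly formula \cite[Th.\,0.2]{BGS}, replacing $g_t$ by $g_U$
changes $\log\|\sigma_e\|_Q^2$, up to sign, by
$$
\int_{Y_t}\widetilde{\Td}(g_t,g^{\log})\ch(\xi,h_\xi)
+\int_{Y_t}\widetilde{\Td}(g^{\log},g_U)\ch(\xi,h_\xi),
$$
where $\widetilde{\Td}$ is the Bott--Chern class. Compute the first class
along the affine path of metrics. Lemma \ref{bg} then bounds the first
integral by a power of $\Lambda$. In view of Lemma \ref{polylog} and
\eqref{sections}, it remains to show that the second integral $I(t)$ is
square integrable.

The differential of $q$ is a holomorphic map $j\colon T^{\log}\to U$,
invertible outside $Y_0$. On $(Y\setminus Y_0)\times\PP^1$, equip $TX/S$
with the metric
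$$
g_x=\frac{|x_0|^2g^{\log}+|x_1|^2g_U}{|x_0|^2+|x_1|^2},\qquad x=x_1/x_0 .
$$
This Hermitian bundle is the tensor product of $\cO_{\PP^1}(1)$ with the
subbundle $\{(x_0v,x_1jv)\}$ of $T^{\log}\oplus U$. The subbundle defines
a meromorphic section of a Grassmann bundle over $Y\times\PP^1$. Let
$W\to Y\times\PP^1$ be a smooth projective modification, trivial over
$S^o$, which resolves its indeterminacy. Let $\omega_W$ be a K\"ahler form
on $W$.

The form $\Theta=\Td(TX/S,g_x)\ch(\xi,h_\xi)$ extends smoothly to $W$. By
the construction of Bott--Chern classes in \cite[Sect.\,1.2]{GS},
$I(t)=\pm\int_{W_t}\log|x|^2\,\Theta$. The fibers $W_t$ have constant
volume, so the Cauchy--Schwarz inequality gives
$$
\int_{|t|<r}|I(t)|^2\,i\,dt\wedge d\bar t\le
C\int_{W\cap\{|f|<r\}}(\log|x|^2)^2\,\omega_W^{n+2}<\infty .\qedhere
$$
\end{proof}

\section{\bf The flux of the Quillen norm}

In this section $Y$ is any complex manifold with a proper holomorphic map
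$f$ to the disc $S$, such that $Y\setminus Y_0$ is dense and $f$ is a
submersion there. We fix a K\"ahler metric on $Y\setminus Y_0$ and use the
notation $e_j$, $\ell_0$, $\sigma_e$, $\sigma_Y$, $\tau$ of Sect.\,2. Let
$g^Z$ be the induced metric on $TY/S$ and $\nabla^Z$ its Chern connection.
Horizontal directions are those orthogonal to the fibers.

Let $S_r=\{|t|<r\}$ be relatively compact in $S$, and set
$C_r=\partial S_r$. Let $\nabla$ be a connection on $TY$ which equals
$\nabla^Z\oplus d$ on $TY/S\oplus\C$ where $|f|\ge r/3$.

\begin{theorem}\label{flux}
$\displaystyle
\int_{C_r}d^c\log\|\sigma_Y\|_Q^2
=-\int_{f^{-1}(S_r)}\Td(TY,\nabla)\ch(\xi,h_\xi).$
\end{theorem}

Let $\cE$ be the bundle over $S^o$ with fibers $A^{0,\bullet}(Y_t,\xi)$,
equipped with the $L^2$ metric and the unitary connection of \cite{BF}.
Let $D^Z=\sqrt2(\db+\db^*)$ be the fiberwise Dirac operator. Its kernel
$\cH\cong R^\bullet f_*\xi$ is a graded vector bundle on $S^o$. Let
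$\widetilde\eta$ be the Bismut--Cheeger eta form, normalized so that
$d\widetilde\eta=f_*\{\Td(\nabla^Z)\ch(\xi,h_\xi)\}-\ch(\cH)$. We use
three known results.

\smallskip\noindent
(A) (\cite[II, III]{BGS}, \cite[Sect.\,3]{BK}.) The connection $\nabla^Z$
is the vertical connection of the Riemannian fibration. The connection
obtained on $\cH$ by orthogonal projection is the Chern connection of the
$L^2$ metric. The component of degree one of $\widetilde\eta$ is
$-d^c\log\tau$.

\smallskip\noindent
(B) (\cite{APS}.) On a ${\rm spin}^c$ manifold with a cylindrical end, a
twisted Dirac operator whose boundary operator $A$ is invertible has
$L^2$-index $\int\widehat A\,e^{c_1/2}\ch-\frac12\eta(A)$.

\smallskip\noindent
(C) (\cite{BC}, \cite{Dai}; for general Dirac bundles,
\cite[Th.\,0.1]{Go}.) Let $A_\epsilon$ be the Dirac operator of
$f^{-1}(C_r)$, twisted by $\xi$, for the metric
$g^Z\oplus\epsilon^{-2}d\theta^2$, where $\theta=\arg t$. Let $A_{\cH}$ be
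the Dirac operator of $C_r$ twisted by the graded bundle $\cH$. Both are
oriented as boundary operators in (B). If $A_\epsilon$ has no eigenvalue
in $(-c\epsilon,c\epsilon)$ for small $\epsilon$, then
$$
\lim_{\epsilon\to0}\tfrac12\eta(A_\epsilon)
=\tfrac12\eta(A_{\cH})+\int_{C_r}\widetilde\eta .
$$
The circle has the periodic spin structure, so $A_{\cH}$ is invertible
exactly when $1$ is not an eigenvalue of the holonomy of $\cH$.

\begin{proof}[Proof of Theorem \ref{flux}]
\step1 We make two normalizations. Set $\chi=\chi(Y_t,\xi)$. Let $w$ be a
$C^\infty$ function on $S$ equal to $a\log|t|^2$ near $C_r$. Replacing
$h_\xi$ by $e^{-w\circ f}h_\xi$ subtracts $a\chi$ from both sides of the
formula, and multiplies the holonomy of $\cH$ along $C_r$ by
$e^{\pm2\pi ia}$. So we may assume that $A_{\cH}$ is invertible. Next, the
fiberwise Green operator depends smoothly on $t\in S^o$. After subtracting
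$\db$-exact forms from the $e_j$, we may therefore assume that
$e_j|_{Y_t}$ is harmonic for $r/3\le|t|\le r$.

Let $V$ be the trivial graded bundle on $S$ with basis $(e_j)$. Give it a
$C^\infty$ metric for which $V\to\cH$ is an isometry on this annulus, and
set $c_1(V)=\sum_i(-1)^ic_1(V^i)$. By Stokes' formula,
$\int_{C_r}d^c\log\|\sigma_e\|^2_{L^2}=-\int_{S_r}c_1(V)$. By
\eqref{sections} and (A), the theorem is equivalent to
\begin{equation}\label{goal}
\ell_0=\int_{f^{-1}(S_r)}\Td(TY,\nabla)\ch(\xi,h_\xi)
-\int_{S_r}c_1(V)-\int_{C_r}\widetilde\eta .
\end{equation}
We shall realize $\ell_0$ as an index over the hyperbolic disc, and then
replace the hyperbolic end by a wide cylinder.

\step2 Let $(\rho,\theta)$ be polar coordinates on a plane. Let $B_\infty$
be this plane with the metric $d\rho^2+\sinh^2\!\rho\,d\theta^2$. The map
$b_\infty=r\tanh(\rho/2)e^{i\theta}$ identifies it conformally with $S_r$.
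For large finite $R$, define a surface $B_R$ and a map
$b_R\colon B_R\to\overline{S_r}$ as follows. For $\rho\le R$ they agree
with $B_\infty$ and $b_\infty$. For $\rho\ge R+1$, the metric is
$d\rho^2+\epsilon^{-2}d\theta^2$ with $\epsilon=e^{-R}$, and
$b_R=re^{i\theta}$. In between we interpolate radially, in such a way that
$$
|db_R|\le Ce^{-\min(\rho,R)} .
$$

For $R\le\infty$, set $Y^R=B_R\times_SY$. On $\{\rho\ge1\}$, give
$TY^R=TY/S\oplus TB_R$ the direct sums of the metrics, complex structures
and connections. The complex structure is that of $Y$ where $\rho\le R$.
Extend the Hermitian metric and the unitary connection over
$\{\rho\le1\}$, independently of $R$. Let $\cD'_R$ be the direct sum of
the ${\rm spin}^c$ Dirac operators on
$$
L^2(Y^R,\Lambda^{0,\bullet}\otimes\xi)\oplus
L^2(B_R,\Lambda^{0,\bullet}\otimes V[1]).
$$
The shift $[1]$ reverses the parity. By the index of an odd self-adjoint
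operator we mean the superdimension of its kernel.

On $\{\rho\ge1\}$, we regard the elements of this space as
$(0,\bullet)$-forms on $B_R$ with values in $\cE\oplus V[1]$, using graded
tensor products. Let $D^B$ be the Dirac operator of $B_R$ twisted by this
bundle, and extend $D^Z$ by zero on $V[1]$. The symbol $O(|db_R|)$ denotes
an operator which acts fiber by fiber over $B_R$, with norm at most
$C|db_R|$. By the formula for the Dirac operator of a Riemannian
submersion \cite[Sect.\,4]{BC},
$$
\cD'_R=D^Z+D^B+O(|db_R|).
$$
The last term comes from the curvature of the horizontal distribution, so
it vanishes on the cylinder $\{\rho\ge R+1\}$.

Let $\mu$ be the odd self-adjoint operator on $\cE\oplus V[1]$ which is
zero on $\cH^\perp$ and is $\sqrt2$ times the exchange of $\cH$ and
$V[1]$. Then $F=D^Z+\mu$ is invertible on each fiber over the compact
annulus of Step 1. The anticommutator of $F$ and $D^B$ is obtained from
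the covariant derivative of $F$ on $B_R$ by Clifford multiplication. It
acts fiberwise and has order at most one. By the fiberwise elliptic
estimate, its quadratic form is bounded on each fiber by
$C|db_R|\,\|Fu\|^2$. Expanding $\|(F+D^B)u\|^2$, we find $R_0$ and $c$,
independent of $R\ge R_0$, such that
\begin{equation}\label{coercive}
\|(F+D^B+O(|db_R|))u\|\ge c\|u\|
\qquad\text{if }{\rm supp}\,u\subset\{\rho\ge R_0\}.
\end{equation}

\step3 We construct a bounded perturbation $\cD_\infty$ of $\cD'_\infty$
whose index is $\ell_0$. The pull-back $f^*$ need not be bounded on $L^2$
near $Y_0$, so we regularize it. Let $\vartheta_0,\vartheta_1$ be cut-off
functions supported in $\{\rho<1\}$, with $\vartheta_0=1$ near $0$ and
$\vartheta_1=1$ near ${\rm supp}\,\vartheta_0$. Let $K$ be the Cauchy
transform, which inverts $\db$ on compactly supported forms. For a
function $a$ and a $(0,1)$-form $\alpha$ on $S_r$, set
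$$
Pa=(1-\vartheta_0)a+\vartheta_0K(a\,\db\vartheta_1),\qquad
P\alpha=(1-\vartheta_0)\alpha-K(\vartheta_1\alpha)\,\db\vartheta_0 .
$$
Then $P$ commutes with $\db$, fixes holomorphic functions, and is the
identity on $\{\rho\ge1\}$. Near $0$, the form $P\alpha$ vanishes and $Pa$
is given by a smooth kernel. Hence
$$
\Phi(a\otimes e_j)=(-1)^{\deg a}f^*(Pa)\wedge e_j
$$
is a bounded operator from the second summand of our $L^2$ space to the
first. The operator $\delta=\db+\Phi$ satisfies $\delta^2=0$. Set
$\cD_\infty=\sqrt2(\delta+\delta^*)$. It is a bounded perturbation of
$\cD'_\infty$, and it is self-adjoint because the metrics are complete.

On $\{\rho\ge1\}$ we have $\delta=\delta^Z+d\bar t\wedge L$. Here
$\delta^Z$ is the sum of the fiberwise $\db$ and of $V[1]\to\cH$, so that
$F=\sqrt2(\delta^Z+\delta^{Z*})$. The operator $L$ differs from covariant
differentiation along $\partial/\partial\bar t$ by a bounded fiberwise
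operator. Therefore
\begin{equation}\label{shape}
\cD_\infty=F+D^B+O(|db_\infty|)\qquad\text{on }\{\rho\ge1\}.
\end{equation}

Let $G=2\delta^{Z*}F^{-2}$. This is a smooth family of fiberwise
pseudodifferential operators of order $-1$, with finite rank entries for
$V$, and $[\delta^Z,G]=1$ (brackets are graded). Hence $[\delta,G]=1+Q$,
where $Q$ is $d\bar t$ times a smooth family of bounded fiberwise
operators. As $Q^2=0$ and $Q$ commutes with $\delta$, the bounded
fiberwise operator $G'=G(1-Q)$ satisfies $[\delta,G']=1$.

Let $\vartheta(\rho)$ vanish for $\rho\le2$ and equal $1$ for $\rho\ge3$.
Consider the complex of those $u$ for which $u,\delta u\in L^2$, and the
complex of those for which $u,\delta u\in L^2_{\rm loc}$. The chain map
$1-[\delta,\vartheta G']$ is homotopic to the identity on each of them,
and its values have compact support. So the two complexes have the same
cohomology. The second one is the cone of a map which induces in
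cohomology the inclusion
$$
H^0(S_r,V)\longrightarrow H^0(S_r,R^\bullet f_*\xi).
$$
Its cohomology is therefore $\bigoplus_iH^0(S_r,T^i)$. This space is
finite dimensional, so $\delta$ has closed range in $L^2$, the operator
$\cD_\infty$ is Fredholm, and $\ind\cD_\infty=\ell_0$.

\step4 Let $\vartheta_R(\rho)$ be a cut-off function equal to $1$ for
$\rho\le R-1$ and to $0$ for $\rho\ge R$. Set
$$
\cD_R=\cD'_R+\vartheta_R(\cD_\infty-\cD'_\infty)+(1-\vartheta_R)\mu .
$$
This self-adjoint operator agrees with $\cD_\infty$ for $\rho\le R-1$. By
\eqref{shape}, it satisfies \eqref{coercive}. We claim that
$\ind\cD_R=\ell_0$ for large $R$.

Choose $0<a<c^2$ such that $\cD_\infty^2$ has no spectrum in $(0,a]$.
Choose functions $\phi_1,\phi_2$ of $\rho$ with $\phi_1^2+\phi_2^2=1$ and
derivatives $O(1/R)$, such that $\phi_1=1$ for $\rho\le R_0$ and
$\phi_1=0$ for $\rho\ge R-1$. Then
$$
\|\cD_Ru\|^2=\|\cD_\infty\phi_1u\|^2+\|\cD_R\phi_2u\|^2+O(R^{-2})\|u\|^2 .
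$$
If $\phi_1u\perp\ker\cD_\infty$, this is at least $(a-o(1))\|u\|^2$. On
the other hand, multiplication by $\phi_1$ is injective on
$\ker\cD_\infty$ for large $R$, and $\|\cD_Ru\|=o(1)\|u\|$ on its image.
By the min-max principle, the spectral subspace of $\cD_R^2$ for $[0,a/2]$
has the same even and odd dimensions as $\ker\cD_\infty$. Non-zero
eigenvalues have equal even and odd multiplicities, and the claim follows.

\step5 We remove the perturbation. For $0\le s\le1$, let
$\cD(s)=\cD'_R+s(\cD_R-\cD'_R)$. On the cylinder,
$\cD(s)=D^Z+s\mu+D^B$. Let $u$ have compact support in the cylinder. Write
$u=u_0+u_1$ and $\cD(s)u=v_0+v_1$ according to the splitting
$(\cH\oplus V[1])\oplus\cH^\perp$.

The off-diagonal blocks of $\cD(s)$ come from the derivative of the
projection onto $\cH$, so their norms are at most $C\epsilon$. The block
on $\cH^\perp$ does not depend on $s$, and it is bounded below by
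\eqref{coercive}. On $\cH\oplus V[1]$, the operator $\mu$ is parallel by
(A), so it anticommutes with the corresponding block of $D^B$. That block
is bounded below by $c\epsilon$, since $A_{\cH}$ is invertible. Thus
$$
\|v_0\|\ge c\epsilon\|u_0\|-C\epsilon\|u_1\|,\qquad
\|v_1\|\ge c\|u_1\|-C\epsilon\|u_0\| .
$$
Combining these inequalities, we get
$$
\epsilon^{-1}\|v_0\|+\frac{2C}c\|v_1\|
\ge\Bigl(c-\frac{2C^2\epsilon}c\Bigr)\|u_0\|+C\|u_1\| .
$$
Hence $\|\cD(s)u\|\ge c'\epsilon\|u\|$ for small $\epsilon$, with $c'>0$
independent of $s$ and $\epsilon$.

A bounded perturbation of a Dirac operator which is bounded below outside
a compact set is Fredholm, by Rellich's lemma (compare \cite{GL}). So
every $\cD(s)$ is Fredholm, and $\ind\cD'_R=\ind\cD_R=\ell_0$. The
estimate for $s=0$ also shows that $A_\epsilon$ has no eigenvalue in
$(-c'\epsilon,c'\epsilon)$.

\step6 We apply (B) to the two summands of $\cD'_R$. By the Gauss--Bonnet
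formula, $\int c_1(TB_R)=1$. So the Dirac operator of $B_R$ twisted by $V$
has index
$$
\int_{S_r}c_1(V)+\frac\chi2-\frac12\eta(A_{\cH}).
$$
On the cylinder of $Y^R$, in orthonormal frames, the Levi-Civita
connection differs from $\nabla^Z\oplus\nabla^{TB_R}$ by $\epsilon$ times
a fixed one-form, given by the second fundamental form of the fibers. Up
to a boundary term $O(\epsilon)$, we may therefore compute the integral in
(B) with the direct sum connection. Replacing $\nabla^{TB_R}$ by the
trivial connection of the plane lowers the integral by
$\frac\chi2\int c_1(TB_R)$. So the Dirac operator of $Y^R$ has index
$$
\int_{f^{-1}(S_r)}\Td(TY,\nabla)\ch(\xi,h_\xi)
+\frac\chi2-\frac12\eta(A_\epsilon)+O(\epsilon).
$$
The second index minus the first is $\ell_0$. Letting $\epsilon\to0$ and
using (C), we obtain \eqref{goal}.
\end{proof}

\section{\bf The divergent term}

\begin{proof}[Proof of Theorem \ref{main1}]
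Let $\psi$ be a real solution of $dd^c\psi=f_*\Omega$ on $S$. By Lemma
\ref{barlet}, $\psi\in\cB$. The function $u=\log\|\sigma\|_Q^2+\psi$ is
harmonic on $S^o$ by \eqref{BGS}, and it is square integrable near $0$ by
Theorem \ref{L2}. In its Fourier expansion, the terms $t^{-k}$ and
$\bar t^{\,-k}$ with $k\ge1$ must therefore vanish. Hence
$u-\kappa'\log|t|^2$ is harmonic on $S$, where
\begin{equation}\label{kappa}
\kappa'=\int_{C_r}d^cu
=\int_{C_r}d^c\log\|\sigma\|_Q^2+\int_{f^{-1}(S_r)}\Omega .
\end{equation}
By \eqref{sections} and Theorem \ref{flux}, which does not require $Y$ to
be good, $\kappa'=\kappa$.
\end{proof}

\begin{corollary}
In the situation of Theorem \ref{main1}, the analytic torsion satisfies
$\log\tau(t)=O(\log|t|)$, with no curvature assumption on $(\xi,h_\xi)$.
\end{corollary}

\begin{proof}
The map $j\colon T^{\log}\to U$ and its inverse are moderate on $Y_t$. So
the $L^2$ metrics on cohomology defined by $g_t$ and by $g_X$ differ by
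moderate factors. Now apply Lemma \ref{polylog} and Theorem \ref{main1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2} and Corollary \ref{curv}]
Let $\psi$ be a real local solution of $dd^c\psi=\varpi_*\Omega$. It is
H\"older continuous by Lemma \ref{holder}. By \eqref{BGS},
$u=p^*\log\|\sigma\|_Q^2+\psi$ is pluriharmonic outside $p^{-1}(\Delta)$.

Near a smooth point of $p^{-1}(\Delta)$ lying on $E$, choose coordinates
$(t,s')$ with $E=\{t=0\}$. For fixed $s'$, define a map from a disc $D$ to
$S$ by $\gamma(t)=p(t,s')$. Let $\pi_\gamma\colon X_\gamma\to D$ be the
closure of $X^o\times_SD$ in $X\times D$, with the K\"ahler metric
$g_X+|dt|^2$. Theorem \ref{main1} applies to this family, whose total
space may be singular. Let $\kappa(X_\gamma)$ be the resulting
coefficient. The base change morphism
$L\gamma^*R\pi_*\xi\to R(\pi_\gamma)_*\xi$ is an isomorphism outside $0$.
Let $\ell(\gamma)$ be the alternating length of its cone; it vanishes if
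$\pi$ is flat. Set
\begin{equation}\label{kE}
\kappa_E:=\kappa(X_\gamma)+\ell(\gamma).
\end{equation}
Then $u(t,s')-\kappa_E\log|t|^2$ is bounded near $t=0$ for fixed $s'$, and
hence harmonic on $D$.

It follows that the Laurent expansion in $t$ of the holomorphic function
$t\,\partial u/\partial t$ has no negative terms, and that its constant
term is $\kappa_E$. Being rational and holomorphic in $s'$, the number
$\kappa_E$ is locally constant. It is the flux of $u$ around $E$, so it
depends only on $E$. By the maximum principle on the discs,
$u-\kappa_E\log|t|^2$ is locally bounded, and it therefore extends
pluriharmonically across $t=0$.

Thus $u-\sum\kappa_E\log|s_E|^2$ is pluriharmonic outside an analytic set
of codimension at least two, and so it extends pluriharmonically
everywhere. This proves the theorem. Applying $-dd^c$ gives the corollary.
\end{proof}

\begin{remark}
Suppose that $\pi$ is flat and that its fibers have only isolated
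hypersurface singularities. The fiber of $N$ over a singular point of a
fiber is then contained in ${\rm Gr}(n,n+1)=\PP^n$. So the identity map of
$S$ is admissible, and no modification is needed.
\end{remark}

\begin{remark}
The proof of Theorem \ref{main1} uses $\xi$ only through the Hermitian
bundle $q^*\xi$ and the morphism $R\pi_*\xi\to Rf_*q^*\xi$. It therefore
applies also to the sheaves $\Omega^k_{X/S}$ occurring in the BCOV
invariant, with $\bigwedge^kU^\vee$ in place of $q^*\xi$.
\end{remark}

\section{\bf Smooth total spaces}

Let $S$ be a disc and let $X$ be smooth. On $Y$ we have an exact sequence
$$
0\longrightarrow U\longrightarrow q^*TX\longrightarrow H\longrightarrow0,
$$
where $H$ is a line bundle. Let $E$ be the zero divisor of the map
$H\to f^*TS$ induced by $d\pi$. It is the scheme-theoretic inverse image
of the critical locus. For restrictions of families with compact K\"ahler
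total space, the next statement is \cite[Th.\,1.1]{Y2}.

\begin{theorem}
For every K\"ahler manifold $X$ as in Theorem \ref{main1},
$$
\log\|\sigma\|_Q^2\equiv_{\cB}
\left(\int_E\Td(U)\,\frac{\Td(H)-1}{c_1(H)}\,q^*\ch(\xi)\right)\log|t|^2 .
$$
\end{theorem}

\begin{proof}
In \eqref{kappa}, evaluate the flux by applying Theorem \ref{flux} to $X$
itself. This gives
$$
\kappa=\int_Y\{\Td(U)-q^*\Td(TX)\}_{Y_0}\,q^*\ch(\xi).
$$
To compute the localized class, split $q^*TX\cong U\oplus H$ orthogonally.
Choose a connection $\nabla^H$ for which $\partial/\partial t$ is parallel
outside a compact set. Since $H\cong\cO(-E)\otimes f^*TS$, the compactly
supported form $c_1(H,\nabla^H)$ is Poincar\'e dual to $-E$. The localized
class is represented by $-\Td(U,g_U)\{\Td(H,\nabla^H)-1\}$, and the
formula follows.
\end{proof}

\section{\bf The family of plane conics}

Let $S=\PP^5$ be the space of non-zero symmetric $3\times3$ matrices $A$
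up to scalars. Let $X\subset\PP^2\times S$ be the universal conic, with
the product of the Fubini--Study metrics. Let $\xi$ be the trivial
Hermitian line bundle. Then $R\pi_*\xi=\cO_S$, so $\lambda(\xi)$ is
generated by $1$.

Let $p\colon S'\to S$ be the blowing-up of the locus of double lines. It
is the space of complete conics, that is, the closure of the graph of
$A\mapsto{\rm adj}\,A$.

\begin{theorem}
The function
$$
\log\|1\|_Q^2+\frac16\log|\det A|^2-\frac14\log\|{\rm adj}\,A\|^2
$$
extends to a H\"older continuous function on $S'$. In particular, there is
no constant $\kappa$ for which $\log\|1\|_Q^2-\kappa\log|\det A|^2$ is
bounded near a double line.
\end{theorem}

\begin{proof}
The fiber of $N'$ over a complete conic $(C,C^\vee)$ consists of flags
$x\in l$ with $x\in C$ and $l\in C^\vee$. For each of the four types of
complete conics, these flags form a curve. So $p$ is admissible.

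Let $h_1,h_2$ be the hyperplane classes of $x$ and $l$ on the flag
variety, and let $a_1,a_2$ be those of $C$ and $C^\vee$ on $S'$. Then
$$
c_1(U)=2h_1-h_2,\qquad h_1h_2=h_1^2+h_2^2,\qquad \varpi_*h_i^2=a_i .
$$
Hence $\varpi_*\Omega$ has class $\varpi_*c_1(U)^2/12=-a_2/4$.

Let $E_1$ be the exceptional divisor and $E_2$ the divisor of line pairs.
The divisor of $\det A$ is $2E_1+E_2$, and the entries of ${\rm adj}\,A$
generate the ideal of $E_1$. Thus $E_1=2a_1-a_2$ and $E_2=2a_2-a_1$ in
cohomology. Since $\lambda(\xi)$ is trivial, Corollary \ref{curv} gives
$\kappa_{E_1}E_1+\kappa_{E_2}E_2=-a_2/4$, that is,
$$
\kappa_{E_1}=-\frac1{12},\qquad\kappa_{E_2}=-\frac16 .
$$
The first assertion now follows from Theorem \ref{main2}. For the second,
boundedness along $E_2$ forces $\kappa=-1/6$, while
$\log\|{\rm adj}\,A\|^2$ is unbounded near a double line.
\end{proof}

\end{document}
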